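\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Zee{\mathbb{Z}}
\def\Cee{\mathbb{C}}
\def\Pee{\mathbb{P}}
\def\scrO{\mathcal{O}}
\def\Pic{\operatorname{Pic}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Ker{\operatorname{Ker}}
\def\Sym{\operatorname{Sym}}
\def\mmu{\boldsymbol{\mu}}

\begin{document}

\title{Sharp Slope Bounds for Principal Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $f\colon Y\to B$ be a genus one fibration without multiple fibers over an algebraically closed field $k$ of characteristic $p\geq 0$. Its generic fiber $Y_K$ is an everywhere locally trivial principal homogeneous space under an elliptic curve over $K=k(B)$. The \textsl{order} $n$ of $Y$ is the least positive fiber degree of a divisor on $Y$. We assume that $n\geq 2$, choose an $f$-nef divisor $D$ of fiber degree $n$, and call $(Y,D)$ a \textsl{pair of order $n$}. Put
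$$d=\chi(Y;\scrO_Y),\qquad g=g(B),\qquad R=R^1f_*\scrO_Y(-D).$$
Then $R$ is a vector bundle of rank $n$, and $D$ maps $Y$ to $\Pee(R)$. This paper is concerned with how unstable $R$ can be.

The question was raised by de Jong and Friedman \cite{dJF}. Assuming that $p\nmid n$, they proved that every subbundle $W\subseteq R$ of rank $r$, $0<r<n$, satisfies
\begin{equation}\label{old}
\mu(W)-\mu(R)\leq \frac{r(n-r)+\gcd(r+1,n)-1}{2nr}\,d.
\end{equation}
For $B=\Pee^1$ and $R=\bigoplus_i\scrO(\alpha_i)$ with $\alpha_1\leq\dots\leq\alpha_n$, they deduced that $\alpha_n-\alpha_1\leq 3d/2$. They also found all the splitting types for $n=2,3$. We know of no later improvement of these bounds. Our first result replaces $3d/2$ by the best bound depending only on $d$.

\begin{theorem}\label{A} If $B=\Pee^1$, then $\alpha_n-\alpha_1\leq d-1$ in every characteristic. Over $\Cee$, equality is attained whenever $2\leq d\leq n$, and for all $d\geq 2$ if $n$ is even.
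\end{theorem}

The inequality is easy: it extends an argument given in \cite[Section 5]{dJF} for $K3$ surfaces. The work lies in the examples and in the passage to other base curves. Write $\mu_{\max}$ and $\mu_{\min}$ for the extreme Harder--Narasimhan slopes.

\begin{theorem}\label{B} Let $(Y,D)$ be a pair of order $n$ over a curve of genus $g$.
\begin{enumerate}
\item[\rm(i)] If $p\nmid n$, then $\mu_{\max}(R)-\mu_{\min}(R)\leq d$. For every $n$, equality holds for some complex pair with $d>0$.
\item[\rm(ii)] In every characteristic, $\mu_{\max}(R)-\mu_{\min}(R)\leq d+g-1$. For every prime $p$, equality holds for some pair with $n=p$, $d>0$ and $g\geq 2$.
\end{enumerate}
\end{theorem}

We shall see that (\ref{old}) is attained whenever $\gcd(r+1,n)$ is $1$ or $n$. For prime $n$, its constant therefore cannot be lowered. It is, however, an average of finer inequalities. For general $B$, let $\alpha_1\leq\dots\leq\alpha_n$ be the strong slopes of $R$, as defined in the conventions below. They are the usual Harder--Narasimhan slopes, with multiplicity, if $p=0$ or $g\leq1$.

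\begin{theorem}\label{C} Let $n$ be prime, and suppose that $p\neq n$ or $g\leq 1$. Then
\begin{equation}\label{four}
\alpha_a+\alpha_b-\alpha_i-\alpha_j\leq d\qquad\text{whenever $i\neq j$ and $a+b-i-j\leq n$}.
\end{equation}
\end{theorem}

Both the constant and the range $a+b-i-j\leq n$ are optimal. Indeed, for every $n$ there are pairs over $\Pee^1_{\Cee}$, with all fibers irreducible, for which the left side of (\ref{four}) is always $(a+b-i-j)d/n$.

One can then ask whether these are the only restrictions. For small orders we have a complete answer.

\begin{theorem}\label{D} Let $k=\Cee$, $B=\Pee^1$ and $d\geq2$. A sequence of integers $\alpha_1\leq\dots\leq\alpha_n$ comes from a pair of order $n$ with $\chi(\scrO_Y)=d$ if and only if $\alpha_n-\alpha_1\leq d-1$ and:
\begin{enumerate}
\item[\rm(i)] for $n=4$, $\alpha_3+\alpha_4-\alpha_1-\alpha_2\leq d$ and $2\alpha_4-\alpha_2-\alpha_3\leq d$;
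\item[\rm(ii)] for $n=5$, the inequalities {\rm(\ref{four})} hold.
\end{enumerate}
\end{theorem}

For large prime orders there is a further obstruction. For $d\geq2$, let $M(n,d)$ be the largest value of $\alpha_n-\alpha_1$ among pairs over $\Pee^1_{\Cee}$ with the given invariants.

\begin{theorem}\label{E} For all $n$, $M(n,d)\geq d-\lceil d/n\rceil$. If $n\geq 37$ is prime, then
$$M(n,d)\leq d-\left(\frac23-\frac4{\sqrt n}\right)\frac d{n-1}.$$
\end{theorem}

Thus, for such $n$, the difference $d-M(n,d)$ equals $\lceil d/n\rceil$ up to an absolute constant factor, and some condition on $d$ is needed in the equality statement of Theorem~\ref{A}. We have not determined $M(n,d)$ exactly when $n\geq7$ is odd and $d>n$.

The paper is arranged as follows. Section 1 proves the inequalities of Theorems~\ref{A} and~\ref{B}; the main tool is an anisotropic form of degree $n$ on a bundle of rank $n^2$. Section 2 proves Theorem~\ref{C} by showing that a Massey product cannot vanish, because a certain Chern number is prime to $n$. Section 3 contains the examples. Theorem~\ref{D} is proved in Section 4, and the upper bound of Theorem~\ref{E} in Section 5.

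\medskip
\noindent\textbf{Conventions:} The surface $Y$ is smooth, projective and relatively minimal, and $Y_K$ is smooth. The condition $p\nmid n$ includes $p=0$. Projective bundles parametrize lines. We write $\omega_{Y/B}=f^*\omega$, so that $R^1f_*\scrO_Y=\omega^{-1}$ and $\deg\omega=d\geq0$. Put $L=\scrO_Y(D)$ and $E=f_*L$. On every fiber $H^0(L^{-1})=H^1(L)=0$ \cite[Section 2]{dJF}. Hence $E$ and $R$ commute with base change, and the cup product $\langle\ ,\ \rangle\colon E\otimes R\to\omega^{-1}$ is perfect. Taking norms shows, for a finite extension $K'$ of $K$:
\begin{equation}\label{norm}
\text{if $Y_{K'}$ has a divisor of degree $m$, then $n\mid m[K':K]$.}
\end{equation}

The Frobenius of a curve, viewed as a cover of degree $p$, is denoted by $\Phi$; for $p=0$ we set $\Phi=\operatorname{id}$. If $V$ is a vector bundle and $\nu\gg0$, the Harder--Narasimhan quotients of $\Phi^{\nu*}V$ are strongly semistable \cite[Theorem 2.7]{Langer}. Their slopes, divided by $\deg\Phi^\nu$ and repeated according to rank, are the \textsl{strong slopes} of $V$. We call $V$ \textsl{positive} if these are all positive. Tensor products and symmetric powers of strongly semistable bundles are strongly semistable \cite{RR}. If $g\leq 1$, semistable bundles are strongly semistable.

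\section{A bound for the extreme slopes}

An \textsl{$n$-section} is an integral curve $C\subseteq Y$ of fiber degree $n$. Put $\mathcal T_C=f_*\scrO_C/\scrO_B$. The ideal sequence of $C$ gives
\begin{equation}\label{tsch}
0\to\mathcal T_C\to R^1f_*\scrO_Y(-C)\to\omega^{-1}\to0.
\end{equation}

\begin{proposition}\label{P1} If $B=\Pee^1$, then $\alpha_n-\alpha_1\leq d-1$.
\end{proposition}
\begin{proof} Twist $D$ so that $\alpha_1=-d$. Then $E$ has a trivial summand, so $D$ is linearly equivalent to an effective divisor. By the minimality of $n$, this is the sum of an $n$-section $C$ and a vertical divisor. The induced map $R\to R^1f_*\scrO_Y(-C)$ is generically bijective, hence injective. Since $h^0(\scrO_C)=1$ and $h^1(\scrO_B)=0$, we have $h^0(\mathcal T_C)=0$. Thus $h^0(R)\leq h^0(\scrO(-d))$. If $d=0$, this contradicts $h^0(R)\geq n\geq 2$. So $d>0$ and $h^0(R)=0$, which says that $\alpha_n\leq-1$.
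\end{proof}

In higher genus, $\mu_{\max}(E)$ need not be attained by a line bundle, so we need a substitute for $f_*\scrO_C$. Let $\mathcal M$ be the complex $[f^*E\to L]$ in degrees $0,1$, and put $\mathcal A=R^1f_*(\mathcal M\otimes L^{-1})$. There is an exact sequence of vector bundles
$$0\to\scrO_B\to\mathcal A\to\mathcal N\to0,\qquad \mathcal N=\Ker(E\otimes R\to\omega^{-1}).$$

\begin{proposition}\label{key} Let $h\colon B'\to B$ be a finite morphism of smooth connected curves, of degree prime to $n$. Then $h^*\mathcal A$ has no nonzero positive subsheaf.
\end{proposition}
\begin{proof} Let $J=\Pic^0_{Y/B}$. This is the identity component of the N\'eron model of the Jacobian \cite[9.5, Theorem 4]{BLR}, and so it is the locus where the minimal Weierstrass model $\pi\colon\bar X\to B$ is smooth. Let $J^*$ be the complement in $J$ of the zero section $\sigma$.

\'Etale locally on $J^*$ there is a universal line bundle $\mathcal P$. A nontrivial, numerically trivial line bundle on a fiber of $f$ has no cohomology, by Ramanujam's lemma. Therefore $f_*(L\otimes\mathcal P)\to R^1f_*(\mathcal M\otimes\mathcal P)$ is an isomorphism of bundles of rank $n$. By cup product, a local section $s$ of $\mathcal A$ thus defines an endomorphism of $f_*(L\otimes\mathcal P)$. Its determinant $\delta(s)$ is independent of the choice of $\mathcal P$. Since $\bar X$ is normal and $\bar X-J$ is finite, we obtain
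$$\delta\in H^0\bigl(B;\Sym^n(\mathcal A^\vee)\otimes\pi_*\scrO_{\bar X}(m\sigma)\bigr)$$
for some $m$. The bundle $\pi_*\scrO_{\bar X}(m\sigma)$ is filtered with quotients $\scrO_B,\omega^{-2},\dots,\omega^{-m}$. If $S\subseteq h^*\mathcal A$ is positive, all slopes of $\Sym^n(S^\vee)$ are negative, and so $\delta$ vanishes on $S$.

It now suffices to show that $\delta(s)\neq0$ for every nonzero $s\in\mathcal A\otimes K'$, where $K'=k(B')$. On $Y_{K'}$, the complex $\mathcal M$ is the bundle $M=\Ker(H^0(L)\otimes\scrO\to L)$, and $s$ is a nonsplit extension
$$0\to M\to G\to L\to0$$
with $\deg G=0$. Nonzero subsheaves of $M$ have negative degree, because $M$ lies in a trivial bundle and has no sections. By (\ref{norm}), a subsheaf of $G$ of positive degree has degree at least $n$. It would therefore meet $M$ in zero and map onto $L$, splitting the extension. So $G$ is semistable. Hence, over the algebraic closure, $H^0(G\otimes P)=0$ for a general line bundle $P$ of degree zero. Then $s\colon H^0(L\otimes P)\to H^1(M\otimes P)$ is injective, and $\delta(s)\neq0$.
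\end{proof}

\begin{lemma}\label{frob} With $h$ as above, suppose that $h^*\mathcal N$ has a nonzero positive subsheaf $S$. Then $p\mid n$, and $\Hom(S,\Phi^\nu_*\scrO_{B'}/\scrO_{B'})\neq0$ for some $\nu$.
\end{lemma}
\begin{proof} The preimage $\tilde S\subseteq h^*\mathcal A$ of $S$ is not positive. So some $\Phi^{\nu*}\tilde S$ has a nonzero quotient bundle $Q$ with $\deg Q\leq0$. The cokernel of $\scrO_{B'}\to Q$ has degree $\deg Q$ and is a quotient of $\Phi^{\nu*}S$, so it vanishes. Thus $Q=\scrO_{B'}$, and $\Phi^{\nu*}\tilde S\cong\scrO_{B'}\oplus\Phi^{\nu*}S$. If $p\nmid n$, this contradicts Proposition~\ref{key} for $h\circ\Phi^\nu$. The adjoint $\tilde S\to\Phi^\nu_*\scrO_{B'}$ of the retraction induces a map $S\to\Phi^\nu_*\scrO_{B'}/\scrO_{B'}$. If this were zero, $\tilde S$ itself would split, again contradicting Proposition~\ref{key}.
\end{proof}

\begin{theorem}\label{gap} If $p\nmid n$, then $\mu_{\max}(R)-\mu_{\min}(R)\leq\alpha_n-\alpha_1\leq d$. In every characteristic, $\mu_{\max}(R)-\mu_{\min}(R)\leq d+g-1$.
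\end{theorem}
\begin{proof} The first inequality holds for any bundle. The largest strong slope of $E\otimes R$ is $\alpha_n-\alpha_1-d$. If it is positive, some $\Phi^{\nu*}(E\otimes R)$ has a nonzero positive subsheaf. This lies in $\Phi^{\nu*}\mathcal N$ since $d\geq0$, which is impossible for $p\nmid n$ by Lemma~\ref{frob}.

For the last assertion we may now assume that $p\mid n$ and, by Proposition~\ref{P1}, that $g\geq1$. Suppose that it fails. The tensor product of the maximal destabilizing subbundles of $E$ and $R$ then has slope greater than $g-1$. So it contains a semistable $S$ with $\mu(S)>g-1$, and $S\subseteq\mathcal N$. Every nonzero quotient of $S$ has positive Euler characteristic. Consequently $\Hom(S,V)=0$ for every bundle $V$ with the following property:
$$H^0(B;V\otimes\lambda)=0\quad\text{for general $\lambda\in\Pic^0B$}.$$
By the projection formula, $\Phi_*$ preserves this property. Semistable bundles $Q$ of degree $\leq 0$ have it, so $\Hom(\Phi^{\nu*}S,Q)=\Hom(S,\Phi^\nu_*Q)=0$ for all such $Q$ and all $\nu$. Thus $S$ is positive. By a theorem of Raynaud \cite[Th\'eor\`eme 4.1.1]{Raynaud}, $\Phi_*\scrO_B/\scrO_B$ also has the property. Hence so does $\Phi^\nu_*\scrO_B/\scrO_B$, which is filtered by the bundles $\Phi^i_*(\Phi_*\scrO_B/\scrO_B)$. This contradicts Lemma~\ref{frob}.
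\end{proof}

\section{Inequalities for prime order}

\subsection{A Massey product}

Let $U_0\subseteq E$ and $W_0\subseteq R$ be subbundles with $\langle U_0,W_0\rangle=0$. The inclusion of $W_0$ defines an extension
$$0\to f^*W_0^\vee\to N\to L\to0,$$
dual to the universal extension of \cite[Section 2.1]{dJF}. By orthogonality, the preimage $\tilde U_0$ of $U_0$ in $f_*N$ is an extension of $U_0$ by $W_0^\vee$. Let $x,y$ be local sections of $\tilde U_0$, with images $\bar x,\bar y$ in $U_0$. Then $x\otimes\bar y-y\otimes\bar x$ maps to zero in $L^{\otimes2}$, so it is a section $\beta(x,y)$ of $W_0^\vee\otimes E$. If $x$ or $y$ lies in $W_0^\vee$, then $\beta(x,y)$ lies in $W_0^\vee\otimes U_0$. Hence
$$c(\bar x,\bar y,w,w')=\langle\beta(x,y)(w),w'\rangle$$
is a well defined homomorphism $c\colon U_0\otimes U_0\otimes W_0\otimes W_0\to\omega^{-1}$. The construction works equally well after a base change of $B$.

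Over a field, $c$ has the following meaning. A vector $w$ defines an extension $0\to\scrO\to N_w\to L\to0$. If $u,u'$ lift to sections $x,y$ of $N_w$, then
\begin{equation}\label{wedge}
c(u,u',w,w')=\langle x\wedge y,w'\rangle,\qquad x\wedge y\in H^0(\det N_w)=H^0(L).
\end{equation}
Up to sign, this is the Massey product which computes the Feigin--Odesskii Poisson bracket \cite[Lemma 2.1]{HP}.

\subsection{Nonvanishing}

The next argument is in the tradition of Hopf's bound for nonsingular bilinear maps. For $r=1$, the coefficient which appears is the one used by Alon, Nathanson and Ruzsa \cite{ANR} for the Erd\H os--Heilbronn problem.

\begin{proposition}\label{nonvan} Let $n$ be prime and let $K'/K$ have degree prime to $n$. Let $0\neq U\subsetneq U'\subseteq H^0(Y_{K'};L)$ have dimensions $s<s'$. Let $W,W'\subseteq H^1(Y_{K'};L^{-1})$ be orthogonal to $U'$, of dimensions $r,r'\geq1$. If $s+s'+r+r'\geq n+2$, then $c$ is not zero on $U\otimes U'\otimes W\otimes W'$.
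\end{proposition}
\begin{proof} We have $n\geq s'+r\geq3$, so we may shrink the spaces until $s+s'+r+r'=n+2$. Put $m=n-r'=r+s+s'-2$, and suppose that $c$ vanishes.

The bundles $N_w$ form an extension of $L$ by $\scrO(1)$ on $Y_{K'}\times\Pee(W)$. The preimages of $U$ and $U'$ in $H^0(N_w)$ form bundles
$$\mathcal U\cong\scrO(1)\oplus\scrO^s\ \subseteq\ \mathcal U'\cong\scrO(1)\oplus\scrO^{s'}$$
on $\Pee(W)$. Let $Z$ parametrize a point of $\Pee(W)$, a line $\ell_1$ in the fiber of $\mathcal U$, and a plane $\ell_2\supset\ell_1$ in the fiber of $\mathcal U'$. Thus $Z$ is the tower $\Pee(\mathcal U'/\ell_1)\to\Pee(\mathcal U)\to\Pee(W)$, and $\dim Z=m$. By (\ref{wedge}), the wedge product maps $\det\ell_2$ into $\scrO(1)\otimes(W')^\perp$, and $\dim(W')^\perp=m$. So it is a section of $\mathcal L^{\oplus m}$, where $\mathcal L=(\det\ell_2)^{-1}\otimes\scrO(1)$.

Let $z$ be a closed point where this section vanishes. Over $K'(z)$, two independent sections of $N_w$ generate a subsheaf of rank one, whose degree is thus positive. This subsheaf injects into $L$, and not onto $L$ because $N_w$ is nonsplit. Its degree therefore lies strictly between $0$ and $n$. By (\ref{norm}), $n$ divides $[K'(z):K']$. The top Chern class of a bundle is represented by a cycle on the zero scheme of any section \cite[14.1]{Fulton}. Hence $n$ divides $\deg c_1(\mathcal L)^m$.

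To compute this number, put $h=c_1(\scrO(1))$, $x=-c_1(\ell_1)$ and $y=-c_1(\ell_2/\ell_1)$. If $V$ has Chern roots $v_i$, and $\zeta$ is the hyperplane class of $\Pee(V)$, then a polynomial $F(\zeta)$ pushes forward to the coefficient of $\zeta^{-1}$ in $F(\zeta)/\prod(\zeta+v_i)$, expanded at $\zeta=\infty$. Applying this along the tower, $\deg c_1(\mathcal L)^m$ is the coefficient of $h^{r-1}x^{s-1}y^{s'-1}$ in
$$\frac{(x+y+h)^m(y-x)}{(x+h)(y+h)}=\frac{(x+y+h)^m}{x+h}-\frac{(x+y+h)^m}{y+h},$$
expanded in powers of $h$. In the first term the coefficient of $y^{s'-1}$ is $\binom m{s'-1}(x+h)^{r+s-2}$, and the second term is symmetric to it. We find
$$\deg c_1(\mathcal L)^m=\frac{m!\,(s'-s)}{(r-1)!\,(s-1)!\,(s'-1)!\,(r+s-1)(r+s'-1)}.$$
Since $m<n$ and $0<s'-s<n$, this integer is prime to $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}] Under either hypothesis, a base change by some $\Phi^\nu$ of degree prime to $n$ makes the Harder--Narasimhan quotients of $R$ strongly semistable. It multiplies $d$ and the $\alpha_i$ by the same factor, and we keep the notation. Suppose that (\ref{four}) fails, with $i<j$ and $a\leq b$. By Theorem~\ref{gap}, $\alpha_b-\alpha_i\leq d$, so $\alpha_a>\alpha_j$.

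For each index $l$, let $W_l\subseteq R$ be the step of the filtration with slopes $\geq\alpha_l$. It has rank at least $n+1-l$. Let $U_l\subseteq E$ be the annihilator of the step with slopes $>\alpha_l$. It has rank at least $l$, and its slopes are $\geq-\alpha_l-d$. We have $U_i\subseteq U_j$, $W_b\subseteq W_a$ and $\langle U_j,W_a\rangle=0$. All slopes of $U_i\otimes U_j\otimes W_a\otimes W_b$ are at least
$$\alpha_a+\alpha_b-\alpha_i-\alpha_j-2d>-d,$$
so $c$ vanishes on this bundle. In the generic fibers of the four factors, choose subspaces $U\subsetneq U'$, $W$, $W'$ of dimensions $i$, $j$, $n+1-a$, $n+1-b$. These add up to at least $n+2$, contradicting Proposition~\ref{nonvan}.
\end{proof}

\begin{remark} (i) For prime $n$, Theorems~\ref{gap} and~\ref{C} imply (\ref{old}). Put $s=n-r$ and $I=\{(i,a):1\leq i\leq s<a\leq n\}$. Then $nr(\mu(W)-\mu(R))\leq\sum_I(\alpha_a-\alpha_i)$. For $s=1$, Theorem~\ref{gap} gives (\ref{old}). For $s\geq2$, the diagonals $a-i=l$ and $a-i=n-l$ of $I$ have the same size. They admit a bijection which changes every first coordinate. This is clear unless they are single points; in that case the two first coordinates are $1$ and $s$, or else $r=1$ and they add up to the odd number $n$. Summing (\ref{four}) over these bijections gives $2\sum_I(\alpha_a-\alpha_i)\leq rsd$, which is (\ref{old}).

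\smallskip
\noindent (ii) The converse is false. For $n=d=5$, the sequence $(0,2,2,2,4)$ satisfies (\ref{old}) and Theorem~\ref{A}, but $2\alpha_5-\alpha_1-\alpha_4=6$. The hypothesis that $n$ is prime cannot be omitted: by Theorem~\ref{D}, $(0,2,2,4)$ occurs for $n=4$ and $d=5$, and it violates (\ref{four}).

\smallskip
\noindent (iii) Suppose that $B=\Pee^1$, $D$ is an $n$-section and $\alpha_1=-d$. By (\ref{tsch}), the numbers $e_l=-\alpha_{n+1-l}$, $1\leq l<n$, are the scrollar invariants of $D\to\Pee^1$. The case $i=1$ of (\ref{four}) is then the inequality $e_{l+l'}\leq e_l+e_{l'}$, proved for primitive covers by Vakil and Vemulapalli \cite[Theorem 1.4]{VV}.
\end{remark}

\section{Examples}

In this section $D$ is always an $n$-section $C$. By (\ref{tsch}),
\begin{equation}\label{lower}
\mu_{\max}(R)-\mu_{\min}(R)\geq d+\mu_{\max}(\mathcal T_C).
\end{equation}
Except in Proposition~\ref{tango}, $k=\Cee$. The following lemma will be used to control the order.

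\begin{lemma}\label{count} Let $S\to\Pee^1$ be a fibration of a smooth projective surface whose fibers are numerically equivalent to $-mK_S$, $m\geq1$. Consider an irreducible family of maps $\Pee^1\to\Pee^1$ of degree $N\geq2$, one of which has a fiber with multiplicities $(N-1,1)$. Suppose that, up to automorphisms of the source, the family has more than $N/m-1$ moduli. If $\varphi$ is a very general member, then the image of every lift of $\varphi$ to $S$ is a section.
\end{lemma}
\begin{proof} The special member has doubly transitive monodromy, hence so does $\varphi$. Thus $\varphi$ does not factor nontrivially. A lift whose image $\Gamma$ is not a section is then birational onto $\Gamma$, so $\Gamma$ determines $\varphi$ up to automorphisms of the source. The rational curves with $-K_S\cdot\Gamma=N/m$ form countably many families. The dimension of each is at most $h^0$ of the normal sheaf, modulo torsion, of the normalization map of its general member \cite[Section 3B]{HM}. That line bundle has degree at most $N/m-2$, so each family has dimension at most $N/m-1$.
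\end{proof}

\noindent\textbf{Halphen surfaces:} These give equality in (\ref{four}) whenever $a+b-i-j=n$, and in (\ref{old}) whenever $\gcd(r+1,n)=1$.

\begin{proposition} For $n\geq2$ and $e\geq1$, there is a pair of order $n$ over $\Pee^1$, with irreducible fibers, such that $d=ne$ and $R\cong\bigoplus_{i=1}^n\scrO(-ie)$.
\end{proposition}
\begin{proof} Let $S$ be the blowup of $\Pee^2$ at nine points of a smooth cubic, very general subject to the condition that the normal bundle of its proper transform $A$ has order $n$. Then $|nA|$ is a Halphen pencil: it defines a fibration $S\to\Pee^1$ whose only multiple fiber is $nA$, say over $\infty$. By generality, only multiples of $nA$ restrict trivially to $A$, so all fibers are irreducible. An exceptional curve $C_0$ meets $A$ transversally in one point, so it maps to $\Pee^1$ by a polynomial $P(x)$ of degree $n$.

Let $\varphi(t)$ be a very general polynomial of degree $ne$, and let $Y$ be the normalized pullback of $S$ by $\varphi$. Over $\infty$ we are normalizing $v^n=\tau^{ne}$, where $v$ is a local equation of $A$ and $\tau$ is a parameter on the base. So the fiber there is smooth. Hence $Y$ is smooth, has no multiple fibers, and $c_2(Y)=12ne$. The preimage $C$ of $C_0$ is the smooth curve $P(x)=\varphi(t)$ in the total space of $\scrO(e)$. Thus $\mathcal T_C=\bigoplus_{i=1}^{n-1}\scrO(-ie)$, $C$ is connected, and (\ref{tsch}) splits.

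Suppose that $Y$ has a divisor of fiber degree $l$, $0<l<n$. Then $\varphi$ lifts to the relatively minimal model $S_l$ of $\Pic^l$ of the generic fiber of $S$. This surface has $\chi=1$ and exactly one multiple fiber, of multiplicity $m=n/\gcd(l,n)>1$. So it has no section, and its fibers are numerically $-mK_{S_l}$. Polynomials of degree $ne$ have $ne-1$ moduli, so this contradicts Lemma~\ref{count}.
\end{proof}

\noindent\textbf{Dihedral covers:} These complete the proof of Theorem~\ref{A} and give the lower bound in Theorem~\ref{E}.

\begin{lemma}\label{dih} Let $H\to\Pee^1$ be a double cover with $2d\geq4$ branch points. Let $\tilde H\to H$ be a connected \'etale cyclic cover of degree $n$, and let $\iota$ be a lift to $\tilde H$ of the involution of $H$. Then $\tilde H/\iota$ is an $n$-section of a genus one fibration over $\Pee^1$ of order $n$ with $\chi=d$.
\end{lemma}
\begin{proof} The involution acts by $-1$ on $H_1(H)$, so $\tilde H\to\Pee^1$ is Galois with dihedral group $G=\Zee/n\rtimes\langle\iota\rangle$. Choose an elliptic curve $A$ not dominated by $\tilde H$ and a point $P\in A$ of order $n$. Let $\Zee/n$ act on $A$ by translation by $P$, and let $\iota$ act by $-1$. The singular fibers of the minimal resolution $Y$ of $(\tilde H\times A)/G$ are $2d$ fibers of type $I_0^*$, so $\chi(\scrO_Y)=d$. The curve $(\tilde H\times\langle P\rangle)/G\cong\tilde H/\iota$ is smooth, hence isomorphic to its proper transform. A divisor of fiber degree $l$ on $Y$ gives an equivariant morphism $\tilde H\to\Pic^lA$. This must be constant, so $lP=0$.
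\end{proof}

\begin{proposition} Let $d\geq2$. Then $M(n,d)=d-1$ for even $n$, and $M(n,d)\geq d-\lceil d/n\rceil$ for odd $n$.
\end{proposition}
\begin{proof} Let $n$ be even, and let $w_1,w_2\in H$ be ramification points over $t_1,t_2\in\Cee$. Define $\tilde H$ by a line bundle $\lambda$ of order $n$ with $\lambda^{n/2}=\scrO_H(w_1-w_2)$. Then $x=\sqrt{(t-t_1)(t-t_2)}$ is a function on $\tilde H$, and a generator of $\Zee/n$ changes its sign. So we can choose $\iota$ to fix $x$. For $C=\tilde H/\iota$, the function $x$ gives a nonzero map $\scrO(-1)\to\mathcal T_C$. Now apply Lemma~\ref{dih} and (\ref{lower}).

Let $n$ be odd, $e=\lceil d/n\rceil$ and $N=ne$. The Chebyshev polynomial $T_N$ has $N-1$ nondegenerate critical points $\cos(j\pi/N)$, with values $\pm1$. These values can be perturbed independently, since the derivative of a critical value in the direction of a polynomial $q$ is the value of $q$ at the critical point. Let $\varphi$ be a small perturbation of degree $N$ which moves exactly $d-1$ of them, including the one with $j=1$. Then $\varphi^2-1=b^2h$, with $h$ squarefree of degree $2d$. On the curve $H\colon y^2=h(t)$, the function $v=\varphi+by$ has norm $1$ and divisor $N(\infty_+-\infty_-)$. Hence $u^n=v$ defines an \'etale cover $\tilde H\to H$.

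We claim that $\tilde H$ is connected if the perturbation is small enough. Otherwise $v=v_1^\ell$ for a prime $\ell\mid n$. As $\ell$ is odd, we may take $v_1$ of norm $1$. Then $\varphi=T_\ell\circ\psi$, where $\psi=(v_1+v_1^{-1})/2$ is a polynomial. A critical point of $\varphi$ with value different from $\pm1$ is critical for $\psi$. Let $\varphi$ tend to $T_N$ with $\ell$ fixed. The $\psi$ remain bounded, and a limit $\psi_0$ satisfies $T_\ell\circ\psi_0=T_N$ and $\psi_0'(\cos(\pi/N))=0$. Substituting $t=(z+z^{-1})/2$ gives $\psi_0=(\zeta z^{N/\ell}+\zeta^{-1}z^{-N/\ell})/2$ with $\zeta^\ell=1$. Invariance under $z\mapsto z^{-1}$ forces $\zeta=1$. But $\cos(\pi/N)$ is not a critical point of $T_{N/\ell}$. This proves the claim.

Take $\iota(u)=u^{-1}$. The function $x=(u+u^{-1})/2$ generates the function field of $C=\tilde H/\iota$ over $\Cee(t)$, and $T_n(x)=\varphi(t)$. So it gives a nonzero map $\scrO(-e)\to\mathcal T_C$, and we conclude as before.
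\end{proof}

\noindent\textbf{Base curves of higher genus:} The next two propositions complete the proof of Theorem~\ref{B}.

\begin{proposition} For every $n\geq 2$ there is a complex pair of order $n$ with $\mu_{\max}(R)-\mu_{\min}(R)=d>0$. It gives equality in {\rm(\ref{old})} for $r=n-1$.
\end{proposition}
\begin{proof} Let $B=X_1(N)$, where $n\mid N$ and $g\geq2$, and let $X\to B$ be the elliptic modular surface. It has $\chi(\scrO_X)>0$ and a section $P$ of order $n$, whose multiples are disjoint. The group $X(K)$ is finite \cite{Shioda}. Hence so is $X'(K)$, where $X'=X_K/\langle P\rangle$, and this group is generated by two elements. The kernel of
$$(\Zee/n)^{2g}=H^1(B;\Zee/n)\to H^1(K;X_K)$$
is a subquotient of $X'(K)$. As $2g>2$, some \'etale $\Zee/n$-cover $C\to B$ maps to a class of order $n$. Then $Y=(X\times_BC)/(\Zee/n)$ has order $n$, and the multiples of $P$ give a copy of $C$ in $Y$. Since $\deg\mathcal T_C=0$, the assertions follow from (\ref{tsch}) and Theorem~\ref{gap}.
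\end{proof}

The last construction uses curves with a nowhere vanishing, locally exact twisted differential, as in the work of Tango \cite{Tango}.

\begin{proposition}\label{tango} If $p>0$, there is a pair of order $p$ with $2g-2=pd>0$ and $\mu_{\max}(R)-\mu_{\min}(R)=d+g-1$.
\end{proposition}
\begin{proof} Choose $m$ such that $d=(p-1)m-2$ is a positive multiple of $p$. Let $B$ be the smooth projective model of $y^p-y=t^{pm-1}$. It is \'etale over the affine $t$-line, $t$ has a single pole $\infty$, of order $p$, and $\operatorname{div}(dt)=pd\cdot\infty$. Put $\omega=\scrO_B(d\cdot\infty)$.

For odd $p$, let $X$ be the quadratic twist of a constant supersingular curve by a squarefree polynomial in $t$ of degree $2d/p$. For $p=2$, let $X$ be given by $\eta^2+h(t)\eta=\xi^3$, with $h$ squarefree of degree $3d/2$. These Weierstrass models are minimal, with fundamental line bundle $\omega$ and Hasse invariant zero. So the Frobenius kernel of the smooth locus $J$ is the group scheme $G=\Ker(\omega^{-1}\to\omega^{-p})$, the map being the $p$th power.

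Let $v$ be a parameter at $\infty$. Then $dt=v^{pd}du$ for another parameter $u$, and so $t=v^{pd}u+w^p$ with $w\in K$. For $c\in k^*$, glue $z^p=ct$ over $B-\infty$ to $z_1^p=cu$ near $\infty$ by $z=v^dz_1+c^{1/p}w$. The result is a $G$-torsor $C_c\to B$ whose total space is a smooth curve. These torsors are distinct in $H^1(K;G)=K/K^p$. The kernel of $H^1(K;G)\to H^1(K;X_K)$ is the cokernel of Frobenius $X(K)\to X^{(p)}(K)$, which is finite by the Mordell--Weil theorem. So some $C=C_c$ induces a nontrivial $J$-torsor.

Since $J$ is smooth, the corresponding genus one fibration $Y$ is \'etale locally isomorphic to the minimal model of $X$. It contains $C$ and has no section, so it has order $p$. Finally, $\mathcal T_C=\Phi_*\scrO_B/\scrO_B$ has Euler characteristic zero, hence slope $g-1$. Apply (\ref{lower}) and Theorem~\ref{gap}.
\end{proof}

\section{Splitting types for orders four and five}

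We now prove Theorem~\ref{D}. Its conditions are invariant under twisting, so we change the normalization and write $E=\bigoplus\scrO(-\alpha_i)$. The bundle $\Pee=\Pee(E^\vee)$ has coordinates $x_i\in H^0(\scrO_{\Pee}(1)\otimes\scrO(\alpha_i))$. Put $\Sigma=\sum\alpha_i$.

\medskip
\noindent\textbf{The case $n=4$:} The first inequality in (i) is (\ref{old}) for $r=2$. To prove the second, write $\Ker(\Sym^2E\to f_*L^{\otimes2})=\scrO(-b)\oplus\scrO(-b')$ with $b\leq b'$. Riemann--Roch gives $\deg f_*L^{\otimes2}=d-4\Sigma$, while $\deg\Sym^2E=-5\Sigma$. Hence $b+b'\leq\Sigma+d$. Every quadric over $K$ containing $Y_K$ is smooth, since otherwise $Y_K$ would be a double cover of a conic, and a conic has a $K$-point by Tsen's theorem. So the first quadric involves $x_4$, and $b\geq\alpha_1+\alpha_4$. As $(0:0:0:1)\notin Y_K$, we also have $b'\geq2\alpha_4$. Together these give $2\alpha_4-\alpha_2-\alpha_3\leq d$.

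Conversely, assume the three inequalities. We can find integers $b,b'$ with $b+b'=\Sigma+d$ and
$$b\geq\max(\alpha_1+\alpha_4,\,2\alpha_3),\quad b>\alpha_2+\alpha_3,\quad b'\geq2\alpha_4,\quad b'>\alpha_1+\alpha_4.$$
Indeed, $b'=2\alpha_4$ works unless all $\alpha_i$ are equal, and then $b'=2\alpha_4+1$ works. Define $Y\subseteq\Pee$ by
$$Q=A_2x_2^2+A_3x_3^2+2Gx_1x_4,\qquad Q'=A_1x_1^2+A_4x_4^2+2G'x_2x_3.$$
Here the coefficients are very general forms on $\Pee^1$, of the degrees which make $Q$ and $Q'$ sections of $\scrO_{\Pee}(2)\otimes\scrO(b)$ and $\scrO_{\Pee}(2)\otimes\scrO(b')$. These degrees are nonnegative, and $A_2A_3$ and $A_1A_4$ are nonconstant, hence not squares.

At most one coefficient vanishes at any point, so every fiber is a curve. By Bertini's theorem, $Y$ is smooth away from the four coordinate sections. It meets the $i$th of these over the zeros of $A_i$, and there the differentials of the two equations are $dA_i$ and a nonzero multiple of $dx_{5-i}$. So $Y$ is smooth. By adjunction $\omega_{Y/\Pee^1}=f^*\scrO(d)$. Thus $Y$ is relatively minimal, has no multiple fibers, and has $\chi=d$. Also $f_*\scrO_Y(1)=E$.

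Suppose that the order of $Y$ is not $4$. Then $\scrO_{Y_K}(1)$ is a product of two line bundles of degree $2$. Multiplying their sections gives a $2\times2$ determinantal quadric containing $Y_K$, whose discriminant is a square in $K$, possibly zero. The discriminants of $Q$ and $Q'$ are not squares, so we may write this quadric as $sQ+Q'$ with $s\in K^*$. Put $u=s^2A_2A_3/G'^2$ and $\lambda=A_1A_2A_3A_4/(GG')^2$. Then
$$\det(sQ+Q')=(s^2A_2A_3-G'^2)(A_1A_4-s^2G^2)=(sGG')^2\,\frac{(u-1)(\lambda-u)}u.$$
So $u$ gives a $K$-point of the Legendre curve $y^2=u(u-1)(u-\lambda)$. The Legendre surface is rational, and its only sections are the four $2$-torsion sections. The map $\lambda$ is very general among maps of degree $2d$ with square denominator, and these have $3d-2>2d-1$ moduli. By Lemma~\ref{count}, $u=1$ or $u=\lambda$. Then $A_2A_3$ or $A_1A_4$ is a square, a contradiction. This proves (i).

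\medskip
\noindent\textbf{The case $n=5$:} Necessity follows from Theorems~\ref{A} and~\ref{C}. Assume the inequalities, and read indices modulo $5$.

\begin{lemma} There are numbers $b_i$, all in $\Zee$ or all in $\frac12+\Zee$, such that $2\sum b_i=\Sigma+d$ and $b_i+b_{i'}\geq\alpha_{(i+i')/2}$ for $i\neq i'$.
\end{lemma}
\begin{proof} View the inequalities as edges of the complete graph on five vertices. Let $d_0$ be the minimum of $2\sum b_i-\Sigma$ over their real solutions. It is attained at a vertex $b$ of the polyhedron. The edges where equality holds determine $b$, so each component of the graph which they form contains an odd cycle. With only five vertices, this graph is connected. Hence $b$ has the required integrality.

By duality for the assignment problem, $d_0$ is the maximum of $\sum_i\alpha_{(i+\pi(i))/2}-\Sigma$ over the permutations $\pi$ without fixed points. Up to inversion and affine changes of the indices, $\pi$ is $(01234)$, $(14)(023)$ or $(01243)$. The corresponding values are
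$$0,\qquad 2\alpha_0-\alpha_2-\alpha_3,\qquad\alpha_3+\alpha_4-\alpha_0-\alpha_2.$$
So every value is $0$ or has the form $\alpha_a+\alpha_{a'}-\alpha_i-\alpha_j$, with $i\neq j$ and $a+a'\equiv i+j$. For representatives in $\{1,\dots,5\}$, the number $a+a'-i-j$ is a multiple of $5$ which is at most $7$. Thus (\ref{four}) gives $0\leq d_0\leq d$.

It remains to raise $2\sum b_i-\Sigma$ from $d_0$ to $d$. The ten differences $b_i+b_{i'}-\alpha_{(i+i')/2}$ add up to twice this quantity. If it is positive, choose an edge with positive difference, subtract $\frac12$ at its two ends, and add $\frac12$ at the other three vertices. This raises it by $1$. If it is zero, add $1$ to $b_0$, which raises it to $2\leq d$.
\end{proof}

Let $P_j$ and $Q_j$ be very general forms on $\Pee^1$ of degrees $b_{j-2}+b_{j+2}-\alpha_j$ and $b_{j-1}+b_{j+1}-\alpha_j$. Then $\lambda=\prod P_j/\prod Q_j$ is a very general map of degree $d$. Consider the alternating matrix with entry $P_jx_j$ in position $(j-2,j+2)$ and $Q_jx_j$ in position $(j-1,j+1)$. Let $Y\subseteq\Pee$ be defined by its $4\times4$ Pfaffians
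\begin{equation}\label{pf}
P_jQ_jx_j^2+P_{j-1}P_{j+1}x_{j-1}x_{j+1}-Q_{j-2}Q_{j+2}x_{j-2}x_{j+2},\qquad j\in\Zee/5.
\end{equation}
Equations of this shape were used by Fisher \cite{Fisher} for $5$-descent.

We first describe the fibers. Rescaling the $x_j$, and the rows and columns of the matrix, gives a torus action on the ten coefficients. A monomial $\prod P_j^{u_j}Q_j^{v_j}$ is invariant exactly when $v_j=-u_j$ and $u_{j-2}+u_{j+2}=u_{j-1}+u_{j+1}$ for all $j$, that is, when it is a power of $\lambda$. Hence, where $\lambda\neq0,\infty$, we can locally rescale to $P_j=\tau$ and $Q_j=1$, with $\tau^5=\lambda$. This is Bianchi's family, about which we use the following classical facts \cite{BHM,Hulek}.

The $\tau$-line is the modular curve $X(5)$, and over $\tau\neq0,\infty$ the family is Shioda's smooth modular surface. Its fibers there are elliptic normal quintics, except for pentagons over two values of $\tau^5$. On a smooth fiber, the action $x_j\mapsto\zeta^jx_j$ of $\mmu_5$ and the cyclic shift of coordinates are the translations by a basis of the $5$-torsion. Each hyperplane $x_j=0$ cuts out one $\mmu_5$-orbit.

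At a zero of $Q_0$, we can rescale the other nine coefficients to $1$. Solving (\ref{pf}) gives the rational quintic
$$(x_0:\dots:x_4)=(z^5-1:z:z^2:-z^3:-z^4),$$
which has a node at $(1:0:0:0:0)$. A one-dimensional Pfaffian scheme of this kind is arithmetically Cohen--Macaulay of degree $5$ and genus one \cite{BE}, so the fiber is this reduced curve. At the node, the equations with $j=0,1,4$ have differentials proportional to $dQ_0$, $dx_2$, $dx_3$, so $Y$ is smooth there. The zeros of the other $P_j$ and $Q_j$ behave in the same way, by the affine symmetries of the indices. Thus $Y$ is a smooth genus one fibration whose singular fibers are $2d$ of type $I_1$ and $2d$ of type $I_5$. It has $\chi=d$, and $f_*\scrO_Y(1)=E$.

We must still show that $Y$ has no section. The divisors $x_j=0$ give five rational points of $X'=Y_K/\mmu_5$. With one of them as origin, they form a subgroup. The map $X(5)\to X_1(5)$ defined by this quotient has degree $5$ and factors through $\tau^5$. So, in a suitable coordinate on $X_1(5)$, the curve $X'$ is the pullback by $\lambda$ of the modular surface over $X_1(5)$. That surface is rational and has exactly five sections. Maps of degree $d$ have $2d-2>d-1$ moduli, so Lemma~\ref{count} shows that $X'(K)$ consists of our five points.

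A section of $Y$ would therefore lie in a coordinate hyperplane, say $x_0=0$ after shifting the indices. For $j\neq0$, this hyperplane meets a fiber over a zero of $P_jQ_j$ only at the node, which a section cannot contain. So $P_j$ and $Q_j$ are constant for $j\neq0$, and $\deg P_0=\deg Q_0=d$. Comparing degrees in (\ref{pf}) for $j=0$ gives $\alpha_1+\alpha_4-2\alpha_0=2d$. This is impossible, since any two of the $\alpha_i$ differ by at most $d-1$. Theorem~\ref{D} is proved.\qed

\section{An obstruction for large prime order}

We use the following inequality of Miyaoka \cite[Theorem 1.3(i)]{Miyaoka}. Let $C$ be an integral curve of geometric genus $\gamma$ on a smooth complex projective surface $Y$ of nonnegative Kodaira dimension. Then, for $0\leq\tau\leq1$,
$$\tau^2(C^2+3K_Y\cdot C-6\gamma+6)-4\tau(K_Y\cdot C-3\gamma+3)+2(3c_2(Y)-K_Y^2)\geq0.$$
The coefficient of $\gamma$ is nonnegative, so we may replace $\gamma$ by the arithmetic genus. This gives
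\begin{equation}\label{miy}
(3\tau-\tau^2)C^2+\tau K_Y\cdot C+3c_2(Y)-K_Y^2\geq0.
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{E}] Normalize $D$ and choose $C$ as in the proof of Proposition~\ref{P1}. Put $e=-\alpha_n=d-(\alpha_n-\alpha_1)$. We may assume that $e<d$. Then $\scrO(-e)\subseteq R$ maps into $\mathcal T_C$, which the trace identifies with a summand of $f_*\scrO_C$. We obtain a function $x$ on $C$ which is not in $K$. Since $n$ is prime, $1,x,\dots,x^{n-1}$ are independent over $K$, and they define an injection $\bigoplus_{i=0}^{n-1}\scrO(-ie)\to f_*\scrO_C$. Hence $\deg\mathcal T_C\geq-n(n-1)e/2$. As $K_Y\cdot C=n(d-2)$, adjunction gives
$$C^2=-2\deg\mathcal T_C-nd\leq n(n-1)e-nd.$$

The surface $Y$ has nonnegative Kodaira dimension because $d\geq2$. Moreover $c_2(Y)=12d$ and $K_Y^2=0$. Take $\tau=6/\sqrt n<1$ in (\ref{miy}), and use $K_Y\cdot C\leq nd$. We get $C^2\geq-nd(1+\tau)/(3-\tau)$. Combining the two estimates,
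$$(n-1)e\geq\frac{2-2\tau}{3-\tau}\,d\geq\left(\frac23-\frac4{\sqrt n}\right)d.\qedhere$$
\end{proof}

\begin{remark} The sequence $(0,d-1,\dots,d-1)$ satisfies the inequalities of Theorems~\ref{A} and~\ref{C}. By Theorem~\ref{E}, it does not occur over $\Pee^1_{\Cee}$ when $n\geq37$ is prime and $d$ is large. So the analogue of Theorem~\ref{D}(ii) is false for these primes. We do not know whether it holds for the primes from $7$ to $31$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ANR} N. Alon, M. B. Nathanson and I. Ruzsa, \emph{Adding distinct congruence classes modulo a prime}, Amer. Math. Monthly \textbf{102} (1995), 250--255.

\bibitem{BHM} W. Barth, K. Hulek and R. Moore, \emph{Shioda's modular surface $S(5)$ and the Horrocks--Mumford bundle}, in Vector Bundles on Algebraic Varieties (Bombay, 1984), Oxford Univ. Press, 1987, 35--106.

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron Models}, Springer, 1990.

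\bibitem{BE} D. Buchsbaum and D. Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension $3$}, Amer. J. Math. \textbf{99} (1977), 447--485.

\bibitem{dJF} A. J. de Jong and R. Friedman, \emph{On the geometry of principal homogeneous spaces}, arXiv:0810.2687.

\bibitem{Fisher} T. Fisher, \emph{Some examples of $5$ and $7$ descent for elliptic curves over $\mathbb Q$}, J. Eur. Math. Soc. \textbf{3} (2001), 169--201.

\bibitem{Fulton} W. Fulton, \emph{Intersection Theory}, second edition, Springer, 1998.

\bibitem{HM} J. Harris and I. Morrison, \emph{Moduli of Curves}, Springer, 1998.

\bibitem{HP} Z. Hua and A. Polishchuk, \emph{Elliptic bihamiltonian structures from relative shifted Poisson structures}, arXiv:2007.12351.

\bibitem{Hulek} K. Hulek, \emph{Projective Geometry of Elliptic Curves}, Ast\'erisque \textbf{137} (1986).

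\bibitem{Langer} A. Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. \textbf{159} (2004), 251--276.

\bibitem{Miyaoka} Y. Miyaoka, \emph{The orbibundle Miyaoka--Yau--Sakai inequality and an effective Bogomolov--McQuillan theorem}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 403--417.

\bibitem{RR} S. Ramanan and A. Ramanathan, \emph{Some remarks on the instability flag}, T\^ohoku Math. J. \textbf{36} (1984), 269--291.

\bibitem{Raynaud} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France \textbf{110} (1982), 103--125.

\bibitem{Shioda} T. Shioda, \emph{On elliptic modular surfaces}, J. Math. Soc. Japan \textbf{24} (1972), 20--59.

\bibitem{Tango} H. Tango, \emph{On the behavior of extensions of vector bundles under the Frobenius map}, Nagoya Math. J. \textbf{48} (1972), 73--89.

\bibitem{VV} R. Vakil and S. Vemulapalli, \emph{Tschirnhausen bundles of covers of the projective line}, arXiv:2410.22531.

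\end{thebibliography}

\end{document}
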